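\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Nploc}{N^{1,p}_{\rm loc}}
\newcommand{\cp}{\operatorname{cap}_p}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bs}{\partial^*}
\newcommand{\one}{\mathbf{1}}

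\begin{document}

\title{Invariance of Perron solutions, comparison principles and balayage
for $p$-harmonic functions on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
We show that $p$-harmonic Perron solutions, $1<p<\infty$, do not change
when \emph{arbitrary} boundary data are altered on a set of capacity zero.
We also prove the comparison principle for sub- and superharmonic functions
with such an exceptional set, and more generally when the boundary inequality
holds only along $p$-almost every curve.
As further consequences, the two standard definitions of nonlinear balayage agree
for obstacles bounded from below, and bounded quasicontinuous functions are
resolutive for bounded sets.
The setting is a proper connected metric space $X$ with a locally doubling measure
and a local $p$-Poincar\'e inequality.
The open set may be unbounded; we need only that $X$ is $p$-hyperbolic
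or that the complement has positive capacity, and this condition is necessary.
The main tool is a capacity estimate for superlevel sets of the difference
of two superharmonic functions, neither of which needs to have finite energy.}

\medskip
\noindent{\small \emph{Key words and phrases}:
balayage, comparison principle, condenser capacity, metric space,
$p$-harmonic function, $p$-harmonic measure, Perron solution,
resolutivity, superlevel set.}

\section{Introduction}

In classical potential theory, polar sets can be ignored for a simple reason.
If $\Om\subset\R^n$ is bounded and open and $E\subset\overline{\Om}$ is polar,
then some positive superharmonic function $\psi$ in $\Om$ tends to $\infty$
at every point of $E$.
For any superharmonic $u$, the functions
\begin{equation}\label{eq-linear}
   u+\psi/j, \quad j=1,2,\dots,
\end{equation}
are superharmonic and decrease to $u$ quasieverywhere.
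It follows that Perron solutions do not depend on the boundary values on $E$,
that $E$ can be left out of the comparison principle for bounded functions,
and that $E$ does not affect balayage; see Armitage--Gardiner~\cite{AG}.

For the $p$-Laplace equation
$\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0$ with $p\ne2$,
the sum \eqref{eq-linear} need not be $p$-superharmonic,
and these three conclusions have been available only in special cases.
Caution is justified:
Llorente--Manfredi--Wu~\cite{LMW} showed that for $p\ne2$ the boundary of
the half-plane is a finite union of sets of $p$-harmonic measure zero.
So a set which is negligible for zero boundary data need not be negligible for other data.

In this paper we prove all three conclusions for sets of $p$-capacity zero.
Throughout the introduction, $1<p<\infty$ and $X$ is a proper connected metric space
with a locally doubling measure $\mu$ supporting a local $p$-Poincar\'e inequality.
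Examples are $\R^n$ with a $p$-admissible weight, as in
Heinonen--Kilpel\"ainen--Martio~\cite{HKM}, complete Riemannian manifolds
and Carnot groups.
The $p$-harmonic functions are the continuous minimizers of $\int g_u^p\,d\mu$,
where $g_u$ is the minimal $p$-weak upper gradient, and we write
``superharmonic'' for ``$p$-superharmonic''.
In this generality the theory can be nonlinear even for $p=2$, see
Bj\"orn--Bj\"orn--Eriksson-Bique--Zhou~\cite[Corollary~1.4]{BBEZ}.

We call a nonempty open set $\Om\subset X$ \emph{Greenian} if
\[
   X \text{ is $p$-hyperbolic} \quad\text{or}\quad C_p(X\setminus\Om)>0,
\]
where $C_p$ is the Sobolev capacity.
By Bj\"orn--Bj\"orn~\cite[Theorem~1.1]{BBGreen}, a domain is Greenian
exactly when it carries a $p$-harmonic Green function.
All nonempty bounded open subsets of $\R^n$ are Greenian.
We write $\bs\Om=\partial\Om\cup\{\infty\}$ if $\Om$ is unbounded and
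$\bs\Om=\partial\Om$ otherwise.
The upper and lower Perron solutions are $\uP f$ and $\lP f$,
and ``q.e.''\ means outside a set of Sobolev capacity zero.
The following is our main result.
It is proved in Section~\ref{sect-inv}.

\begin{thm}\label{thm-inv}
Let $\Om$ be Greenian and let $f,h:\bs\Om\to[-\infty,\infty]$ be arbitrary functions
with $f=h$ q.e.\ on $\partial\Om$.
If $\Om$ is unbounded and $X$ is $p$-hyperbolic, assume also that $f(\infty)=h(\infty)$.
Then
\[
    \uP f=\uP h \quad\text{and}\quad \lP f=\lP h \qquad\text{in }\Om.
\]
In particular, $f$ is resolutive if and only if $h$ is.
\end{thm}

No regularity is required of $\Om$, and $f$ need not be bounded or measurable.
For the $p$-harmonic measure $\omega_p(A)=\uP\one_A$, the theorem gives
\begin{equation}\label{eq-omega}
   \omega_p(A\cup E)=\omega_p(A)
   \quad\text{for all } A,E\subset\partial\Om \text{ with } C_p(E)=0.
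\end{equation}

Kurki~\cite{Kurki} proved \eqref{eq-omega} for closed $A$ in Euclidean domains.
Even earlier, an invariance result for continuous data was implicit in
Kilpel\"ainen--Mal\'y~\cite{KM}, as explained in \cite[Remark~11.8]{BBGreen}.
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS} obtained invariance
for continuous and Newtonian data on bounded sets in metric spaces,
together with partial results for semicontinuous data.
Their results were extended to data with jumps by Bj\"orn~\cite{ABjump},
to the Mazurkiewicz boundary in~\cite{BBSmaz},
to $p$-parabolic sets by Hansevi~\cite{Han},
and to $\A$-harmonic functions by Bj\"orn--Bj\"orn--Mwasa~\cite{BBM}.
Bj\"orn--Bj\"orn--Sj\"odin~\cite{BBSj} obtained invariance for modified
Perron solutions, whose upper classes consist of Sobolev functions.
For unbounded sets in $p$-hyperbolic spaces,
\cite[Proposition~11.7]{BBGreen} treats continuous data and certain bounded perturbations,
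provided that $\infty$ is regular.

The case of general data has remained open since~\cite{BBS};
see also \cite[Chapter~10]{BBbook}.
The obstruction is that the members of the upper class usually have infinite energy.
To our knowledge, Theorem~\ref{thm-inv} is new even for a ball in unweighted $\R^n$
with $2\ne p\le n$.

Our second result is a comparison principle, proved in Section~\ref{sect-comp}.
A locally rectifiable curve $\ga:[0,T)\to\Om$ \emph{tends to the boundary}
if, for each compact $K\subset\Om$, we have $\ga(t)\notin K$ for all $t$ close to $T$.

\begin{thm}\label{thm-comp}
Let $\Om$ be Greenian, let $u$ be superharmonic and bounded from below in $\Om$,
and let $v$ be subharmonic and bounded from above in $\Om$.
Each of the following conditions implies that $v\le u$ in $\Om$.
\begin{enumerate}
\item
$\limsup_{\Om\ni y\to x}(v(y)-u(y))\le0$ for q.e.\ $x\in\partial\Om$,
and also for $x=\infty$ if $\Om$ is unbounded and $X$ is $p$-hyperbolic.
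\item
$\liminf_{t\to T}(v-u)(\ga(t))\le0$ for $p$-almost every curve
$\ga:[0,T)\to\Om$ tending to the boundary.
\end{enumerate}
\end{thm}

Thus two bounded $p$-harmonic functions coincide as soon as their difference
tends to zero at q.e.\ boundary point of a bounded Greenian set,
even if neither of them has any boundary limits.
For functions of finite energy on $p$-parabolic manifolds, related comparison principles
are due to Holopainen--Pigola--Veronelli~\cite{HPV}.
A boundary comparison of a different kind, the boundary Harnack principle,
was recently obtained for Euclidean uniform domains by Hara~\cite{Hara}.

For an obstacle $\varphi:\Om\to[-\infty,\infty]$, let
\begin{align*}
 R^\varphi&=\inf\{u: u\text{ is superharmonic and } u\ge\varphi \text{ everywhere in }\Om\},\\
 Q^\varphi&=\inf\{u: u\text{ is superharmonic and } u\ge\varphi \text{ q.e.\ in }\Om\},
\end{align*}
and let $\widehat R^\varphi$ and $\widehat Q^\varphi$ be their
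largest lower semicontinuous minorants.
The first is the balayage used in \cite[Chapter~8]{HKM}.
The second gives the capacitary potentials in~\cite{BBGreen}.
Both were studied by Bj\"orn--Bj\"orn--M\"ak\"al\"ainen--Parviainen~\cite{BBMP},
who left open whether they agree in general.

\begin{thm}\label{thm-bal}
If $\Om$ is Greenian and $\varphi$ is bounded from below, then
$\widehat R^\varphi=\widehat Q^\varphi$ in $\Om$.
\end{thm}

We use the capacity results of Bj\"orn--Bj\"orn~\cite{BBGreen}.
There, capacitary potentials in unbounded sets are obtained as increasing limits of
solutions of obstacle problems.
The limit need not be admissible for the condenser capacity $\cp$,
but it is controlled through its superlevel sets:
\begin{equation}\label{eq-BB-level}
   \cp(\{\widehat Q^{\one_E}>t\},\Om)=t^{1-p}\cp(E,\Om),\quad 0<t<1,
\end{equation}
see \cite[Theorem~8.3]{BBGreen}.
We measure superlevel sets in the same way, but relative to a superharmonic function
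instead of a constant.
This gives the following substitute for the sum~\eqref{eq-linear}.

\begin{thm}\label{thm-maj}
Let $\Om$ be Greenian, let $u\ge0$ be superharmonic in $\Om$, and let
$0\le\psi\in\Nploc(\Om)$ with $g_\psi\in L^p(\Om)$.
Then there is a superharmonic function $w$ in $\Om$ such that $w\ge u+\psi$ q.e.\ and
\begin{equation}\label{eq-maj}
  \cp(\{x\in\Om: w>(1+\eps)u+\psi+t\},\Om)
  \le \frac{C_0}{\eps^{2p}t^p}\int_\Om g_\psi^p\,d\mu
\end{equation}
for all $0<\eps\le1$ and $t>0$, where $C_0$ depends only on $p$.
\end{thm}

The point is that the right-hand side does not involve $u$.
The factor $1+\eps$ makes this possible.
Roughly speaking, $g_w$ is close to $\la g_u$ on the set $\{w>\la u+\psi\}$,
for every $\la\ge1$.
If this holds for two different values of $\la$, then both gradients must be small.

Sections~\ref{sect-ug} and~\ref{sect-sh} collect the known results that we use.
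The energy estimate just described is proved in Section~\ref{sect-energy},
and Theorems~\ref{thm-bal} and~\ref{thm-maj} in Section~\ref{sect-maj}.
Section~\ref{sect-inv} contains Theorem~\ref{thm-inv}, a stability result for
sets of small capacity, and the resolutivity of bounded quasicontinuous functions.
In Section~\ref{sect-comp} we prove Theorem~\ref{thm-comp} and show by examples
that the assumptions are needed.

\section{Upper gradients and capacities}\label{sect-ug}

\emph{From now on, $1<p<\infty$ and $X$ is a proper connected metric space
with more than one point.
It carries a complete Borel measure $\mu$, positive and finite on balls,
which is locally doubling and supports a local $p$-Poincar\'e inequality.
The set $\Om\subset X$ is nonempty and open.}

\medskip

We refer to \cite{BBbook} and \cite{HKST} for the basic theory.
That the cited results from \cite{BBbook} and \cite{BBS} hold under local assumptions
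is explained in \cite[Section~10]{BBlocal} and \cite[Section~4]{BBGreen}.

A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if
$|u(x)-u(y)|\le\int_\ga g\,ds$ for all nonconstant rectifiable curves $\ga$
with end points $x$ and $y$.
Here the left-hand side is $\infty$ if $u(x)$ or $u(y)$ is infinite.
A property holds for \emph{$p$-almost every curve} if there is a Borel function
$0\le\rho\in L^p$ with $\int_\ga\rho\,ds=\infty$ for all curves $\ga$ for which it fails.
Requiring the inequality only for $p$-almost every curve gives
\emph{$p$-weak upper gradients}, and $g_u$ is the minimal one.
If $g_u\in L^p$, then $u$ also has an upper gradient in $L^p$.

The assumptions on $\mu$ mean that each point has a neighbourhood in which all balls
$B=B(x,r)$ satisfy $\mu(2B)\le C\mu(B)$ and
\[
  \frac1{\mu(B)}\int_B|u-u_B|\,d\mu
  \le Cr\biggl(\frac1{\mu(\sigma B)}\int_{\sigma B}g^p\,d\mu\biggr)^{1/p}
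\]
whenever $g$ is an upper gradient of an integrable function $u$ in $\sigma B$.
Here $u_B$ is the mean value, and $C$ and $\sigma\ge1$ depend on the neighbourhood.
It follows that $X$ is locally quasiconvex: locally, points $x$ and $y$ can be joined
by a curve of length at most $Ld(x,y)$, see \cite[Section~4]{BBlocal}.

The \emph{Newtonian space} $\Np(\Om)$ consists of the functions with
$\|u\|_{\Np(\Om)}^p=\int_\Om(|u|^p+g_u^p)\,d\mu<\infty$,
and $\Np_0(\Om)$ consists of the restrictions to $\Om$ of those $u\in\Np(X)$
which vanish outside $\Om$.
The \emph{Sobolev capacity} $C_p(E)$ is the infimum of $\|u\|_{\Np(X)}^p$
over all $u\ge\one_E$.
It is countably subadditive and outer, i.e.\
$C_p(E)=\inf\{C_p(G): G\supset E\text{ is open}\}$,
and its null sets have measure zero.
Newtonian functions are finite q.e.\ and may be changed on sets of capacity zero.
We have $g_{u+v}\le g_u+g_v$ a.e., and $g_u=g_v$ a.e.\ on $\{u=v\}$.
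If $u\in\Np(\Om)$, $v\in\Np_0(\Om)$ and $0\le u\le v$ q.e., then $u\in\Np_0(\Om)$.

Fix $x_0\in X$ and write $B_j=B(x_0,j)$.
As in \cite{BBGreen}, the \emph{condenser capacity} of a bounded set $E\subset\Om$ is
\[
  \cp(E,\Om)=\inf\biggl\{\int_\Om g_u^p\,d\mu: u\in\Np(X),\ \one_E\le u\le\one_\Om\biggr\},
\]
and $\cp(E,\Om)=\lim_{j\to\infty}\cp(E\cap B_j,\Om)$ if $E$ is unbounded.
An unbounded space $X$ is \emph{$p$-parabolic} if $\cp(K,X)=0$ for all compact $K$,
and \emph{$p$-hyperbolic} otherwise.

\begin{thm}\label{thm-cap}
\textup{(\cite[Theorem~1.6, Proposition~3.2, Lemma~3.3 and Corollary~6.11]{BBGreen})}
\begin{enumerate}
\item $\cp(\,\cdot\,,\Om)$ is monotone and countably subadditive.
\item If $E_1\subset E_2\subset\dots\subset\Om$, then
$\cp(\bigcup_kE_k,\Om)=\lim_{k\to\infty}\cp(E_k,\Om)$.
\item If $E\subset\Om$ is bounded, then
$\cp(E,\Om)=\lim_{j\to\infty}\cp(E,\Om\cap B_j)$.
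\item If $\Om$ is Greenian and $E\subset\Om$, then $\cp(E,\Om)=0$ if and only if $C_p(E)=0$.
\end{enumerate}
\end{thm}

If $D\Subset\Om$ is open, $0\le z\in\Np_0(D)$ and $t>0$, then testing with
$\min\{z/t,1\}$ gives
\begin{equation}\label{eq-weak}
   \cp(\{x\in D:z>t\},\Om)\le t^{-p}\int_D g_z^p\,d\mu.
\end{equation}
By an \emph{exhaustion} we mean nonempty open sets $D_1\Subset D_2\Subset\cdots$
with union $\Om$.
A Greenian set is never compact.
So in that case $X\setminus D_k$ has interior points and $C_p(X\setminus D_k)>0$.

\section{Superharmonic functions and Perron solutions}\label{sect-sh}

A function $u\in\Nploc(\Om)$ is a \emph{superminimizer} if
\[
   \int_{\phi>0}g_u^p\,d\mu\le\int_{\phi>0}g_{u+\phi}^p\,d\mu
   \quad\text{for all } 0\le\phi\in\Np_0(\Om).
\]
It is a \emph{subminimizer} if $-u$ is a superminimizer,
and \emph{$p$-harmonic} if it is continuous and has both properties.
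We call $u$ \emph{lsc-regularized} if
$u(x)=\lim_{r\to0}\operatorname{ess\,inf}_{B(x,r)}u$ for all $x\in\Om$.
A function $u:\Om\to(-\infty,\infty]$ is \emph{superharmonic} if it is not identically
$\infty$ in any component and $\min\{u,k\}$ is an lsc-regularized superminimizer
for each $k\in\R$.
It is then itself lsc-regularized, and $-u$ is called \emph{subharmonic}.
This has the following immediate consequence.

\begin{lem}\label{lem-ae}
If $u$ is superharmonic, $h$ is lower semicontinuous and $h\le u$ a.e.\ in an open set,
then $h\le u$ everywhere in that set.
\end{lem}

We need the following facts from \cite[Chapters~7--9]{BBbook}.

\begin{itemize}
\item[(S1)]
Superharmonic functions are finite q.e.
A function is superharmonic in $\Om$ if it is so in each set of an exhaustion.
An increasing limit of superharmonic functions is superharmonic,
provided that it is finite a.e.
\item[(S2)]
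Let $D$ be bounded and open with $C_p(X\setminus D)>0$, and let $\chi\in\Np(D)$.
Among all $v$ with $v-\chi\in\Np_0(D)$ and $v\ge\chi$ q.e., there is a unique
lsc-regularized one minimizing $\int_Dg_v^p\,d\mu$.
This \emph{solution of the obstacle problem for $\chi$} is superharmonic and a superminimizer.
Moreover, $v\le v'$ in $D$ for every lsc-regularized superminimizer $v'\in\Np(D)$
with $v'\ge\chi$ q.e.
\item[(S3)]
(Weak Harnack inequality)
For each $x\in X$ there are $q,C>0$ and $\Lambda\ge1$ such that
\[
   \biggl(\frac1{\mu(B)}\int_Bu^q\,d\mu\biggr)^{1/q}\le C\inf_Bu
\]
for all sufficiently small balls $B$ centred at $x$ and all superharmonic
$u\ge0$ in $\Lambda B$.
Uniformly bounded families of $p$-harmonic functions are locally equicontinuous.
\end{itemize}

Applying (S3) to $u-\inf_{\Lambda B}u$ and shrinking $B$ shows that
\begin{equation}\label{eq-Leb}
   u(x)=\lim_{r\to0}\frac1{\mu(B(x,r))}\int_{B(x,r)}u\,d\mu
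\end{equation}
at every point, whenever $u$ is bounded and superharmonic.

Let $X^*$ be the one-point compactification of $X$ if $X$ is unbounded,
and $X^*=X$ otherwise.
Then $\bs\Om$ is the boundary of $\Om$ in $X^*$.

\begin{deff}
Assume that $\bs\Om\ne\varnothing$ and let $f:\bs\Om\to[-\infty,\infty]$.
The \emph{upper class} $\UU_f$ consists of the superharmonic functions $u$ in $\Om$
which are bounded from below and satisfy
\begin{equation}\label{eq-upper}
   \liminf_{\Om\ni y\to x}u(y)\ge f(x)
\end{equation}
for all $x\in\bs\Om$.
Put $\uP f=\inf_{u\in\UU_f}u$ and $\lP f=-\uP(-f)$.
We call $f$ \emph{resolutive} if $\uP f$ and $\lP f$ are equal and real-valued.
\end{deff}

We have $\inf f\le\lP f\le\uP f\le\sup f$, and in each component $\uP f$ is
$p$-harmonic or identically $\pm\infty$, see \cite[Section~4]{BBGreen}.
In particular, $\uP f$ is lower semicontinuous.

\section{An energy estimate on superlevel sets}\label{sect-energy}

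The next lemma is the core of the paper.
Its first step, comparing two functions with their midpoint, comes from the uniqueness proofs in
Cheeger~\cite{Cheeger} and Kinnunen--Martio~\cite{KiMa}.
The final absorption is the iteration device of Giaquinta--Giusti~\cite{GG},
applied here to the multiplier $\la$ rather than to a radius.

\begin{lem}\label{lem-key}
Let $D$ be a bounded open set and let $u,v,\psi\in\Np(D)$,
where $u\ge0$ is a superminimizer in $D$.
For $1\le\la\le2$, put
\[
   z_\la=(v-\la u-\psi)_+ \quad\text{and}\quad A_\la=\{x\in D:z_\la>0\}.
\]
Assume that $z_1\in\Np_0(D)$ and that
\begin{equation}\label{eq-sub}
   \int_{\phi>0}g_v^p\,d\mu\le\int_{\phi>0}g_{v-\phi}^p\,d\mu
   \quad\text{for all }\phi\in\Np_0(D)\text{ with }0\le\phi\le z_1.
\end{equation}
Then for $0<\eps\le1$ we have $z_{1+\eps}\in\Np_0(D)$ and
\begin{equation}\label{eq-key}
   \int_Dg_{z_{1+\eps}}^p\,d\mu\le\frac{C_0}{\eps^{2p}}\int_{A_1}g_\psi^p\,d\mu,
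\end{equation}
where $C_0$ depends only on $p$.
\end{lem}

\begin{proof}
Throughout the proof, $C$ denotes constants depending only on $p$. Write
\[
  a=g_v,\quad b=g_u,\quad c=g_\psi,\quad G=a+b,\quad
  J(\la)=\int_{A_\la}G^p\,d\mu,\quad I=\int_{A_1}c^p\,d\mu.
\]
Since $u\ge0$, the functions $z_\la$ and the sets $A_\la$ decrease with $\la$.
Hence $z_\la\in\Np_0(D)$ and $J(\la)\le J(1)<\infty$.

\emph{Step 1. One level.}
We use $\phi=\frac12z_\la$ both in \eqref{eq-sub} and as a test function for the
superminimizer $\la u$.
On $A_\la$,
\[
   v-\phi=\tfrac12(v+\la u+\psi) \quad\text{and}\quad
   \la u+\phi=\tfrac12(v+\la u-\psi).
\]
So both functions have minimal $p$-weak upper gradients at most
$\frac12(a+\la b+c)$ a.e.\ on $A_\la$.
Adding the two inequalities gives
\begin{equation}\label{eq-add}
  \int_{A_\la}(a^p+(\la b)^p)\,d\mu
  \le2\int_{A_\la}\Bigl(\frac{a+\la b+c}2\Bigr)^p\,d\mu.
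\end{equation}

The function $(1+s)^p+(1-s)^p-2$ vanishes together with its derivative at $s=0$,
and its second derivative is at least $p(p-1)$ on $(-1,1)$.
It is therefore at least $\frac12p(p-1)s^2$ on $[-1,1]$.
Take $s=(a-\la b)/(a+\la b)$ and note that $G\le a+\la b\le2G$. This yields
\[
   G^{p-2}(a-\la b)^2\le C\Bigl(a^p+(\la b)^p-2\Bigl(\frac{a+\la b}2\Bigr)^p\Bigr),
\]
where the left-hand side is $0$ if $G=0$.
By the mean value theorem,
\[
   2\Bigl(\frac{a+\la b+c}2\Bigr)^p-2\Bigl(\frac{a+\la b}2\Bigr)^p\le p(G+c)^{p-1}c.
\]
Inserting these estimates into \eqref{eq-add}, we get
\begin{equation}\label{eq-one}
   \int_{A_\la}G^{p-2}(a-\la b)^2\,d\mu\le C\int_{A_\la}(G^{p-1}c+c^p)\,d\mu.
\end{equation}

\emph{Step 2. Two levels.}
Let $1\le\la<\la'\le2$. The identities
\[
  (\la'-\la)b=(a-\la b)-(a-\la'b),\qquad
  (\la'-\la)a=\la'(a-\la b)-\la(a-\la'b)
\]
show that $(\la'-\la)G\le3(|a-\la b|+|a-\la'b|)$.
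Square this, multiply by $G^{p-2}$ and integrate over $A_{\la'}\subset A_\la$.
Using \eqref{eq-one} for both $\la$ and $\la'$, and then Young's inequality, we obtain
\begin{equation}\label{eq-two}
  J(\la')\le\frac C{(\la'-\la)^2}\int_{A_\la}(G^{p-1}c+c^p)\,d\mu
  \le\frac12J(\la)+\frac{CI}{(\la'-\la)^{2p}}.
\end{equation}

\emph{Step 3. Iteration.}
Define $\tau\in(0,1)$ by $\tau^{2p}=\frac23$, and let $\la_k=1+\eps\tau^k$, $k=0,1,\dots$\,.
By \eqref{eq-two},
\[
   J(\la_k)\le\tfrac12J(\la_{k+1})+C\eps^{-2p}\bigl(\tfrac32\bigr)^kI.
\]
Hence for every $N$,
\[
   J(1+\eps)\le2^{-N}J(1)+C\eps^{-2p}I\sum_{k=0}^{N-1}\bigl(\tfrac34\bigr)^k.
\]
Letting $N\to\infty$ gives $J(1+\eps)\le C\eps^{-2p}I$.
As $g_{z_{1+\eps}}\le(2G+c)\one_{A_{1+\eps}}$ a.e., this proves \eqref{eq-key}.
\end{proof}

\begin{remark}
The variational structure is not essential.
Let $\A$ be as in \cite[Chapter~3]{HKM}, and let $u\ge0$ be an $\A$-supersolution.
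Replace \eqref{eq-sub} by $\int\A(x,\nabla v)\cdot\nabla\phi\,dx\le0$.
Then \eqref{eq-key} holds with $\eps^{-3p}$ in place of $\eps^{-2p}$,
and with $C_0$ depending also on the structure constants.

Indeed, let
$m(\la)=(\A(x,\nabla v)-\A(x,\la\nabla u))\cdot(\nabla v-\la\nabla u)\ge0$.
Testing with $z_\la$ gives $\int_{A_\la}m(\la)\,dx\le C\int_{A_\la}G^{p-1}c\,d\mu$.
By homogeneity, $m(\la)=m_0+m_1\la+m_2\la^{p-1}+m_3\la^p$, where
$m_0=\A(x,\nabla v)\cdot\nabla v$ and $m_3=\A(x,\nabla u)\cdot\nabla u$.
Let $\theta=(\la'/\la)^{1/3}$ and $Tm(\la)=m(\theta\la)$.
The operators $(T-\theta)(T-\theta^{p-1})(T-\theta^p)$ and
$(T-1)(T-\theta)(T-\theta^{p-1})$ isolate $m_0$ and $m_3$, respectively.
Hence
\[
   (\la'-\la)^3(m_0+m_3)\le C\sum_{i=0}^3m(\theta^i\la).
\]
This gives \eqref{eq-two} with the exponents $3$ and $3p$, and Step~3 applies
with $\tau^{3p}=\frac23$.
\end{remark}

\section{Superharmonic majorants and balayage}\label{sect-maj}

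\begin{proof}[Proof of Theorem~\ref{thm-maj}]
Let $\{D_k\}_{k=1}^\infty$ be an exhaustion of $\Om$ and put $u_k=\min\{u,k\}$.
Then $u_k$ is a superminimizer and $\chi_k:=u_k+\psi\in\Np(D_k)$.
Let $v_k$ be the solution of the obstacle problem for $\chi_k$ in $D_k$.
The restriction of $v_{k+1}$ to $D_k$ is an lsc-regularized superminimizer in $\Np(D_k)$,
and $v_{k+1}\ge\chi_{k+1}\ge\chi_k$ q.e.
So $v_k\le v_{k+1}$ in $D_k$, by (S2).
Thus $w:=\lim_{k\to\infty}v_k$ exists in $\Om$, and $w\ge u+\psi$ q.e.

We apply Lemma~\ref{lem-key} to $u_k$, $v_k$ and $\psi$ in $D_k$.
Here $z_1=v_k-\chi_k\in\Np_0(D_k)$.
If $\phi\in\Np_0(D_k)$ and $0\le\phi\le z_1$, then $v_k-\phi$ is a competitor in the
obstacle problem, and so \eqref{eq-sub} holds.
Let
\[
   S_k=\{x\in D_k:v_k>(1+\eps)u+\psi+t\}.
\]
Since $u_k\le u$, we have $(v_k-(1+\eps)u_k-\psi)_+>t$ on $S_k$.
Hence, by \eqref{eq-weak} and \eqref{eq-key},
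\[
   \cp(S_k,\Om)\le\frac{C_0}{\eps^{2p}t^p}\int_\Om g_\psi^p\,d\mu.
\]
The sets $S_k$ increase, and their union is the superlevel set in \eqref{eq-maj}.
So \eqref{eq-maj} follows from Theorem~\ref{thm-cap}(b).

Finally, letting $t\to\infty$ in \eqref{eq-maj} shows that
$\cp(\{w=\infty,\ u+\psi<\infty\},\Om)=0$.
As $\Om$ is Greenian and $u+\psi$ is finite q.e., Theorem~\ref{thm-cap}(d) implies that
$w$ is finite q.e.
By (S1), $w$ is superharmonic in each $D_k$, and hence in $\Om$.
\end{proof}

The following notion lets us treat interior points, finite boundary points and $\infty$
at the same time.
Like the capacity in \cite{BBSmaz}, it involves only functions defined inside $\Om$.

\begin{deff}\label{def-negl}
A set $E\subset\Om\cup\bs\Om$ is \emph{negligible} if there is
$0\le\psi\in\Nploc(\Om)$ with $g_\psi\in L^p(\Om)$ and the following property:
for each $m$ there is an open set $V_m\subset X^*$ containing $E$
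such that $\psi\ge m$ in $V_m\cap\Om$.
\end{deff}

Adding the corresponding functions shows that the union of two negligible sets is negligible.

\begin{lem}\label{lem-negl}
Every $E\subset\overline\Om$ with $C_p(E)=0$ is negligible.
If $\Om$ is unbounded and $X$ is $p$-parabolic, then $\{\infty\}$ is negligible.
\end{lem}

\begin{proof}
As $C_p$ is outer, there are open sets $G_j\supset E$ and functions
$\psi_j\ge\one_{G_j}$ with $\|\psi_j\|_{\Np(X)}<2^{-j}$.
Then $\psi=\sum_{j=1}^\infty\psi_j\in\Np(X)$, and $\psi\ge m$ in $G_1\cap\dots\cap G_m$.

If $X$ is $p$-parabolic, then Theorem~\ref{thm-cap}(c) provides $\eta_j\in\Np(X)$
with bounded support such that $\one_{B_j}\le\eta_j\le1$ and
$\|g_{\eta_j}\|_{L^p(X)}<2^{-j}$.
The sum $\psi=\sum_{j=1}^\infty(1-\eta_j)$ has only finitely many nonzero terms on each ball,
and $g_\psi\in L^p(X)$.
Moreover, $\psi\ge m$ outside the supports of $\eta_1,\dots,\eta_m$.
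\end{proof}

We can now construct the functions replacing \eqref{eq-linear}.
Adding $\psi/j$ to an obstacle is a device from \cite{BBS},
where the obstacle has finite energy.

\begin{prop}\label{prop-wj}
Let $\Om$ be Greenian, let $E$ be negligible, and let $u$ be superharmonic and
bounded from below in $\Om$.
Then there are superharmonic functions $w_j\ge u$ in $\Om$ such that
\begin{enumerate}
\item $w_j=\infty$ on $E\cap\Om$, and $\lim_{\Om\ni y\to x}w_j(y)=\infty$
for all $x\in E\cap\bs\Om$;
\item $\inf_jw_j=u$ q.e.\ in $\Om$.
\end{enumerate}
\end{prop}

\begin{proof}
After adding a constant, we may assume that $u\ge0$.
Let $\psi$ and $V_m$ be as in Definition~\ref{def-negl}, and let $w_j$ be given by
Theorem~\ref{thm-maj} for $u$ and $\psi/j$.
By Lemma~\ref{lem-ae}, $w_j\ge u$ everywhere in $\Om$ and $w_j\ge m/j$ everywhere in
$V_m\cap\Om$.
This proves (a).

For (b), let
\[
  Z_k=\Bigl\{x\in\Om:\inf_iw_i>\Bigl(1+\frac1k\Bigr)u+\frac2k \text{ and }\psi<k\Bigr\},
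  \quad k=1,2,\dots.
\]
If $j\ge k^2$, then $w_j>(1+1/k)u+\psi/j+1/k$ on $Z_k$.
So by \eqref{eq-maj},
\[
   \cp(Z_k,\Om)\le\frac{C_0k^{3p}}{j^p}\int_\Om g_\psi^p\,d\mu\to0,
   \quad\text{as }j\to\infty.
\]
Hence $C_p(Z_k)=0$, by Theorem~\ref{thm-cap}(d).
The set $\{\inf_iw_i>u\}$ is covered by the sets $Z_k$ and $\{\psi=\infty\}$,
so it has capacity zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bal}]
Clearly $Q^\varphi\le R^\varphi$, so $\widehat Q^\varphi\le\widehat R^\varphi$.
Conversely, let $u$ be superharmonic with $u\ge\varphi$ q.e.
Then $u$ is bounded from below, by Lemma~\ref{lem-ae},
and $E=\{u<\varphi\}$ is negligible, by Lemma~\ref{lem-negl}.
The functions $w_j$ from Proposition~\ref{prop-wj} satisfy $w_j\ge\varphi$ everywhere.
Hence
\[
   \widehat R^\varphi\le R^\varphi\le\inf_jw_j=u\quad\text{q.e.},
\]
and Lemma~\ref{lem-ae} gives $\widehat R^\varphi\le u$ everywhere.
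Taking the infimum over $u$ shows that $\widehat R^\varphi\le Q^\varphi$.
As $\widehat R^\varphi$ is lower semicontinuous,
$\widehat R^\varphi\le\widehat Q^\varphi$.
\end{proof}

\section{Invariance and resolutivity}\label{sect-inv}

The following result says that the upper class may be enlarged by allowing
an exceptional set, which can depend on the function.

\begin{thm}\label{thm-class}
Let $\Om$ be Greenian and $f:\bs\Om\to[-\infty,\infty]$.
Assume that $u$ is superharmonic and bounded from below in $\Om$,
and that \eqref{eq-upper} holds outside a negligible set $E\subset\bs\Om$.
Then $\uP f\le u$ in $\Om$.
\end{thm}

\begin{proof}
The functions $w_j$ from Proposition~\ref{prop-wj} belong to $\UU_f$.
So $\uP f\le\inf_jw_j=u$ q.e., and hence everywhere by Lemma~\ref{lem-ae}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-inv}]
By Lemma~\ref{lem-negl}, the set $\{x\in\bs\Om:f(x)\ne h(x)\}$ is negligible.
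Theorem~\ref{thm-class} thus gives $\uP f\le u$ for all $u\in\UU_h$,
i.e.\ $\uP f\le\uP h$.
By symmetry, $\uP f=\uP h$.
Applying this to $-f$ and $-h$ gives $\lP f=\lP h$.
\end{proof}

Since \eqref{eq-maj} is uniform in $u$, we also get stability under changes on sets of
small capacity.

\begin{thm}\label{thm-stab}
Let $\Om$ be Greenian and let $f_j,h_j:\bs\Om\to[0,1]$.
Assume that $f_j=h_j$ outside $E_j\subset\partial\Om$, where $C_p(E_j)\to0$.
Then $\uP f_j-\uP h_j\to0$ and $\lP f_j-\lP h_j\to0$ locally uniformly in $\Om$.
\end{thm}

\begin{proof}
By symmetry, equicontinuity and the identity $\lP f=1-\uP(1-f)$, it suffices to show that
$\limsup_{j\to\infty}(\uP h_j(x)-\uP f_j(x))\le0$ for each $x\in\Om$.
Let $0<\eta<1$.
Choose a ball $B$ centred at $x$ so small that (S3) applies, $\Lambda B\Subset\Om$,
and all $\uP f_j$ and $\uP h_j$ oscillate by less than $\eta$ in $\Lambda B$.

Take $u_j\in\UU_{f_j}$ with $u_j(x)<\uP f_j(x)+\eta$.
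Since $u_j\ge\uP f_j\ge0$, the superharmonic function $u_j-\uP f_j(x)+\eta$ is
nonnegative in $\Lambda B$, and it is less than $2\eta$ at $x$.
By (S3) and Chebyshev's inequality, there is $M$, independent of $j$ and $\eta$, such that
\begin{equation}\label{eq-half}
   \mu(\{y\in B:u_j(y)\le\uP f_j(x)+M\eta\})\ge\tfrac12\mu(B).
\end{equation}

Next choose $\psi_j\ge0$ such that $\psi_j\ge1$ in an open set containing $E_j$ and
$\|\psi_j\|_{\Np(X)}\to0$.
Let $w_j$ be given by Theorem~\ref{thm-maj} for $u_j$ and $\psi_j$.
By Lemma~\ref{lem-ae}, $w_j\ge u_j$ in $\Om$ and $w_j\ge1$ near $E_j$.
Hence $w_j\in\UU_{h_j}$.
By \eqref{eq-maj}, the sets
\[
   S_j=\{y\in B:w_j>(1+\eta)u_j+\psi_j+\eta\}
\]
satisfy $\cp(S_j,\Om)\to0$.
It follows that $\mu(S_j)\to0$.
Otherwise we could find a subsequence with summable capacities and with measures
bounded away from zero.
The set of points lying in infinitely many of its members would then have positive measure,
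but capacity zero by Theorem~\ref{thm-cap}(a) and (d).

Also $\mu(\{\psi_j>\eta\})\to0$.
So for large $j$ there is a point $y\notin S_j$ in the set in \eqref{eq-half}
with $\psi_j(y)\le\eta$. Then
\begin{align*}
  \uP h_j(x)-\eta\le\uP h_j(y)\le w_j(y)
  &\le(1+\eta)(\uP f_j(x)+M\eta)+2\eta\\
  &\le\uP f_j(x)+(2M+3)\eta.
\end{align*}
Letting $j\to\infty$ and then $\eta\to0$ completes the proof.
\end{proof}

A function $f:\partial\Om\to\R$ is \emph{quasicontinuous} if there are open sets
$G\subset X$ of arbitrarily small Sobolev capacity such that
$f|_{\partial\Om\setminus G}$ is continuous.

\begin{cor}
If $\Om$ is bounded and $C_p(X\setminus\Om)>0$, then every bounded quasicontinuous function
$f:\partial\Om\to\R$ is resolutive.
\end{cor}

\begin{proof}
We may assume that $0\le f\le1$.
By Tietze's theorem, there are continuous $f_j:\partial\Om\to[0,1]$ with
$C_p(\{f_j\ne f\})\to0$.
Continuous functions are resolutive for such $\Om$, by \cite[Theorem~6.1]{BBS}.
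So Theorem~\ref{thm-stab} gives
$\uP f=\lim_{j\to\infty}\uP f_j=\lim_{j\to\infty}\lP f_j=\lP f$.
\end{proof}

\section{The comparison principle}\label{sect-comp}

We first turn information about curves into cutoff functions.
The construction is the one used to identify modulus with capacity,
as in Heinonen--Koskela~\cite{HeKo}.

\begin{lem}\label{lem-cutoff}
Let $\Om$ be Greenian and let $F\subset\Om$ be relatively closed.
Assume that $p$-almost no curve tending to the boundary lies entirely in $F$.
Then for every compact $K\subset\Om$ and $\eta>0$, there is a locally Lipschitz function
$\psi:\Om\to[0,1]$ such that
\[
   \psi=0\text{ on }K,\quad \{\psi<1\}\Subset\Om \quad\text{and}\quad
   \int_Fg_\psi^p\,d\mu<\eta.
\]
\end{lem}

\begin{proof}
There is a Borel function $0\le\rho\in L^p(\Om)$ with $\int_\ga\rho\,ds=\infty$
for all curves $\ga$ in $F$ tending to the boundary.
By the Vitali--Carath\'eodory theorem, we may take $\rho$ lower semicontinuous.
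After adding a positive continuous $L^p$ function and multiplying by a small constant,
we may also assume that $\int_\Om\rho^p\,d\mu<\eta$ and that $\rho\ge\rho_0$
for some positive continuous $\rho_0$.

Let $\tilde\rho=\rho$ on $F$ and $\tilde\rho=\infty$ on $\Om\setminus F$.
This function is lower semicontinuous, so there are continuous functions
$\rho_0\le\rho_1\le\rho_2\le\cdots$ converging to it pointwise.
Put
\[
   \psi_k(x)=\min\biggl\{1,\inf_\ga\int_\ga\rho_k\,ds\biggr\},
\]
where the infimum is over all rectifiable, possibly constant, curves in $\Om$ from $K$ to $x$.
Then $\psi_k=0$ on $K$, and $\rho_k$ is an upper gradient of $\psi_k$.
As $X$ is locally quasiconvex, $\psi_k$ is locally Lipschitz.
Moreover, $g_{\psi_k}\le\rho$ a.e.\ on $F$.
Take an exhaustion with $K\subset D_1$.
It remains to show that $\psi_k=1$ in $\Om\setminus D_k$ for some $k$.

Suppose not.
Then for each $k$ there is a curve $\ga_k$ in $\Om$ from $K$ to $\Om\setminus D_k$,
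parameterized by arc length, with $\int_{\ga_k}\rho_k\,ds<1$.
For $m\le k$, let $t_{k,m}$ be its first exit time from $D_m$.
Put
\[
   c_m=\min_{\overline D_m}\rho_0>0 \quad\text{and}\quad
   d_m=\dist(\overline D_m,X\setminus D_{m+1})>0.
\]
Then $t_{k,m}\le1/c_m$, and $t_{k,m+1}-t_{k,m}\ge d_m$ if $m<k$.
By a diagonal argument, we can pass to a subsequence along which $t_{k,m}\to t_m$ for every $m$.
The numbers $t_m$ increase strictly to some $T\le\infty$.
For large $k$, we have $\ga_k([0,t_m])\subset\overline D_{m+1}$.
By the Arzel\`a--Ascoli theorem, a further subsequence converges locally uniformly to a
$1$-Lipschitz curve $\ga:[0,T)\to\Om$ with $\ga(t_m)\in\partial D_m$.

For fixed $i$ and $m$,
\[
   \int_0^{t_m}\rho_i(\ga(t))\,dt=\lim_{k\to\infty}\int_0^{t_m}\rho_i(\ga_k(t))\,dt\le1.
\]
By monotone convergence, $\int_0^T\tilde\rho(\ga(t))\,dt\le1$.
Thus $\ga(t)\in F$ for a.e.\ $t$, and hence for all $t$ because $F$ is relatively closed.
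Also $\int_\ga\rho\,ds\le1$.
Each passage of $\ga$ from $\overline D_m$ to $\Om\setminus D_{m+1}$ contributes at least
$c_{m+1}d_m$ to this integral, so there are only finitely many such passages.
Since $\ga(t_l)\notin D_{m+1}$ for all $l>m$, the curve eventually stays outside
$\overline D_m$.
So $\ga$ tends to the boundary, which contradicts the choice of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-comp}]
Assume first that (b) holds.
After adding the same constant to both functions, we have $u\ge0$ and $v\le M$
for some $M>0$.
Replacing $u$ by $\min\{u,M\}$ and $v$ by $\max\{v,0\}$ does not change $(v-u)_+$.
So we may assume that $0\le u,v\le M$.
Then $u$ is a superminimizer and $v$ is a subminimizer.

Let $0<\de\le1$, let $\eta>0$ and let $K\subset\Om$ be compact.
Since $v-u$ is upper semicontinuous, the set $F=\{x\in\Om:v\ge u+\de\}$ is relatively closed.
By (b), it satisfies the assumption of Lemma~\ref{lem-cutoff}.
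Let $\psi$ be the resulting function, and choose an open set $D$ with
$\{\psi<1\}\Subset D\Subset\Om$.

We apply Lemma~\ref{lem-key} in $D$ to $u+\de$, $v$ and $M\psi$.
The function $z_1=(v-u-\de-M\psi)_+$ vanishes where $\psi=1$, so $z_1\in\Np_0(D)$.
Condition \eqref{eq-sub} holds because $v$ is a subminimizer, and $A_1\subset F$.
As $\psi=0$ on $K$, we have $z_{1+\de}>\de$ on
\[
   Z=\{x\in K:v>(1+\de)(u+\de)+\de\}.
\]
Hence, by \eqref{eq-weak} and \eqref{eq-key},
\[
   \cp(Z,\Om)\le C_0\de^{-3p}M^p\eta.
\]
The set $Z$ does not depend on $\eta$, so $C_p(Z)=0$ by Theorem~\ref{thm-cap}(d).
Letting $\de\to0$ and exhausting $\Om$ shows that $v\le u$ q.e.
By \eqref{eq-Leb}, applied to $u$ and $-v$, the inequality holds everywhere.

Finally, we show that (a) implies (b).
By Lemma~\ref{lem-negl}, the inequality in (a) holds outside a negligible set
$E\subset\bs\Om$.
Let $\psi$ be as in Definition~\ref{def-negl}, with an upper gradient $g\in L^p(\Om)$.
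For $p$-almost every curve $\ga:[0,T)\to\Om$ tending to the boundary,
we have $\int_\ga g\,ds<\infty$, and so $\psi\circ\ga$ is bounded.
By compactness, $\ga(t)$ has a cluster point $x\in\bs\Om$ as $t\to T$.
Since $\psi$ tends to $\infty$ at the points of $E$, we must have $x\notin E$.
Therefore
\[
  \liminf_{t\to T}(v-u)(\ga(t))\le\limsup_{\Om\ni y\to x}(v(y)-u(y))\le0.\qedhere
\]
\end{proof}

We end by showing that the assumptions in the main theorems are needed.

\begin{example}
Assume that $\Om$ is not Greenian and that $\bs\Om\ne\varnothing$.
Then $C_p(\partial\Om)=0$ and $X$ is not $p$-hyperbolic.
So the constants $0$ and $1$ satisfy the boundary assumptions in Theorem~\ref{thm-inv},
and with $u\equiv0$ and $v\equiv1$ also those in Theorem~\ref{thm-comp}(a).
Both conclusions fail.
Thus, when $\bs\Om\ne\varnothing$, each of these two properties
\emph{characterizes} the Greenian sets.

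Similarly, let $\Om=X=\R^n$ with $p=n\ge2$, and let $\varphi=\one_{\{0\}}$.
Nonnegative superharmonic functions are then constant, by \cite[Lemma~9.3]{BBGreen}.
Hence $\widehat R^\varphi\equiv1$, whereas $\widehat Q^\varphi\equiv0$.
\end{example}

\begin{example}
Let $X=\R^n$ with $1<p<n$, and let $\Phi(x)=|x|^{(p-n)/(p-1)}$.
In $\Om=\{x:|x|>1\}$, the bounded $p$-harmonic function $1-\Phi$ vanishes on $\partial\Om$
but is positive inside.
It is the Perron solution of $\one_{\{\infty\}}$.
So the conditions at $\infty$ cannot be dropped in $p$-hyperbolic spaces.

In $\Om=\{x:0<|x|<1\}$, the positive $p$-harmonic function $v=\Phi-1$ tends to $0$
at q.e.\ boundary point.
So the boundedness assumption in Theorem~\ref{thm-comp} cannot be dropped either.
\end{example}

\end{document}
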